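# The CP-Violating Phases of Low-Energy Supersymmetry and their Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal supersymmetric extension of the Standard Model (MSSM) has 124 parameters, of which 45 are phases. This count describes a generic point of the parameter space. The viable models lie near exceptional points, where the known sets with one CP-odd invariant per phase do not apply. A set of exactly 45 polynomial basis invariants is constructed that vanishes if and only if CP is conserved, for arbitrary squark and slepton mass matrices and trilinear couplings. No smaller set can exist. The equality of the numbers of invariants and phases is shown to fail for four or more generations. It also fails in the two R-parity-violating variants of the MSSM, whose 122 and 140 phases require at least 180 and 196 invariants.

## 1. INTRODUCTION

The Standard Model has two CP-violating phases, and two basis-independent quantities decide whether CP is conserved: the Jarlskog invariant [1] and $\sin\bar\theta$. Low-energy supersymmetry adds many more phases. The MSSM contains 79 real parameters and 45 phases [2,3]. Haber [3] extended this count to the R-parity-violating model that conserves baryon number, $({\rm MSSM})_{\rm B}$, and to the general model, $({\rm MSSM})_{\rm RPV}$. He also stressed that the MSSM is viable only in exceptional regions, such as those with universal or aligned soft terms.

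A parameter count is a local statement. It does not imply that a theory with $n$ phases can be tested for CP violation with $n$ invariants, since a phase loses its meaning when the coupling that carries it vanishes. For example, the standard criterion for the two-Higgs-doublet potential uses four invariants for two phases [4]. Similar mismatches have been discussed for neutrinos [5,6].

Supersymmetric CP-odd invariants were introduced by Branco and Kostelecký [7]. The work closest to the present paper is that of Lebedev [8], who treated the quark and squark sector. He gave a general but highly redundant criterion, involving all pairs and triples from a list of Hermitian matrices and their powers. He also gave a reduced set with one invariant per phase, assuming no degenerate eigenvalues and no vanishing mixing angles. Ref. [9] related such invariants to observables. Ref. [10] treated the lepton sector with massive neutrinos under the same genericity assumption. In the Standard Model effective field theory, minimal sets valid at degenerate points are known, but only at linear order in the new couplings [11].

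Lebedev's reduced set is built on two reference matrices, and all its members vanish when these commute. For quarks, the two Yukawa matrices supply a non-commuting pair. The lepton sector of the MSSM has only one Yukawa matrix, so the second reference must be a soft term. Any given soft term may be universal or aligned, and the set then misses the phases in all the others.

In this paper the genericity assumption on the flavor structure of the soft terms is removed, at no cost in the number of invariants. Call a *CP test* a set of real, continuous, basis-invariant and CP-odd functions whose common zeros are exactly the CP-conserving models. Let $n_{\min}$ be the size of the smallest test on the domain specified in Section 2. The results are shown in Table 1.

**Table 1.** The parameter count of ref. [3] and the size of the smallest CP test. The last three entries of the final column are derived below.

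| model | parameters | phases | $n_{\min}$ |
|---|---|---|---|
| SM | 19 | 2 | 2 |
| MSSM | 124 | 45 | **45** |
| $({\rm MSSM})_{\rm B}$ | 279 | 122 | between 180 and 212 |
| $({\rm MSSM})_{\rm RPV}$ | 315 | 140 | between 196 and 248 |

## 2. STRUCTURE OF THE PARAMETER SPACE

In the notation of ref. [3], the superpotential is

$$W=\hat H_d\,\hat L^Ty_e\hat E+\hat H_d\,\hat Q^Ty_d\hat D-\hat H_u\,\hat Q^Ty_u\hat U-\mu\hat H_d\hat H_u . \tag{1}$$

The soft terms consist of the gaugino masses $M_i$, two real Higgs squared-masses, the Higgs mixing parameter $b$, the trilinear matrices $a_u,a_d,a_e$, and five Hermitian matrices

$$K_Q=(m_Q^2)^T,\quad K_L=(m_L^2)^T,\quad K_U=m^2_{\bar u},\quad K_D=m^2_{\bar d},\quad K_E=m^2_{\bar e}.$$

A change of basis, including the Peccei–Quinn and R rotations, acts as

$$y_e\to V_Ly_eV_E^\dagger,\qquad a_e\to e^{i\rho}V_La_eV_E^\dagger,\qquad K_F\to V_FK_FV_F^\dagger,$$

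$$M_i\to e^{i\rho}M_i,\qquad \mu\to e^{i\varphi}\mu,\qquad b\to e^{i(\varphi+\rho)}b, \tag{2}$$

and likewise for the quarks, with five unitary matrices $V_F$. The anomaly shifts the QCD angle $\theta_3$ so that

$$\bar\theta=\theta_3+\arg\left[\det(y_uy_d)\,(M_3b^*)^3\right]$$

is invariant. The SU(2) angle $\theta_2$ can be removed by a baryon number rotation.

CP maps a parameter point $p$ to the point $p^*$ with conjugated couplings and reversed $\theta$ angles. The model conserves CP if $p^*=gp$ for some change of basis $g$. Only explicit CP violation is considered here.

Write $Y_f=y_fy_f^\dagger$. The following conditions are assumed throughout:

1. The Yukawa matrices are invertible, and $Y_d$ and $Y_e$ each have distinct eigenvalues.
2. In an eigenbasis of $Y_d$, no off-diagonal entry of $Y_u$ vanishes.
3. $M_3\ne0$ and $b\neq0$.

The first two hold for the observed masses and mixings; each off-diagonal entry of $Y_u$ is dominated by the top quark. The third is needed for a tree-level gluino mass and for both Higgs vacuum expectation values to be non-zero. No condition is placed on $K_F$, $a_f$, $M_1$, $M_2$ or $\mu$.

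Every such model has a *standard basis*, defined as follows:

- $y_d$ and $y_e$ are positive and diagonal, with increasing entries;
- $y_u=Y_u^{1/2}$;
- $(Y_u)_{12}$, $(Y_u)_{23}$, $M_3$ and $b$ are positive.

The only remaining freedom that acts on the couplings is the lepton rephasing $V_L=V_E={\rm diag}(e^{i\alpha_1},e^{i\alpha_2},e^{i\alpha_3})$. If $p$ is in a standard basis, so is $p^*$. Hence CP is conserved if and only if $p^*=gp$ for a lepton rephasing $g$.

There are 35 phases that are neutral under the rephasings. They reside in $\bar\theta$, $M_1$, $M_2$, $\mu$ (4), in $(Y_u)_{13}$ (1), in $K_Q,K_U,K_D$ (9), in $a_u,a_d$ (18), and in the diagonal of $a_e$ (3). In addition, each pair of lepton flavors carries four complex parameters of the same charge,

$$(K_L)_{ij},\quad (K_E)_{ij},\quad (a_e)_{ij},\quad (a_e)_{ji}^* . \tag{3}$$

Two of these twelve phases can be removed, leaving $35+10=45$.

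## 3. REDUCING THE CP CONDITIONS TO 45 INVARIANTS

### 3.1 The neutral phases

The neutral phases can be treated by standard methods [8,11]. Four invariants are

$${\rm Im}(M_1M_3^*),\quad {\rm Im}(M_2M_3^*),\quad {\rm Im}(\mu M_3b^*),\quad {\rm Im}\left[e^{i\theta_3}\det(y_uy_d)(M_3b^*)^3\right]. \tag{4}$$

For the quark sector, define

$$T_{rs}(X)={\rm Im\,tr}\,(Y_d^rY_uY_d^sX)=\sum_{i,j}d_i^rd_j^s\,{\rm Im}\left[(Y_u)_{ij}X_{ji}\right], \tag{5}$$

where the $d_i$ are the eigenvalues of $Y_d$. The Jarlskog invariant is

$$T_{12}(Y_u^2)=(d_1-d_2)(d_2-d_3)(d_3-d_1)\,{\rm Im}\left[(Y_u)_{12}(Y_u)_{23}(Y_u)_{31}\right]. \tag{6}$$

If it vanishes, then $Y_u$ and $y_u$ are real in the standard basis. All entries of $Y_u$ are non-zero and the Vandermonde matrix $d_i^r$ is invertible. Therefore the nine $T_{rs}(X)$ with $0\le r,s\le2$ vanish if and only if $X$ is real. For Hermitian $X$ they are antisymmetric in $r$ and $s$. We thus take the $9+18$ invariants

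$$T_{rs}(K_Q),\quad T_{rs}(y_uK_Uy_u^\dagger),\quad T_{rs}(y_dK_Dy_d^\dagger),\qquad 0\le r<s\le2,$$

$$T_{rs}(M_3^*a_uy_u^\dagger),\quad T_{rs}(M_3^*a_dy_d^\dagger),\qquad 0\le r,s\le 2. \tag{7}$$

Finally, with $A=M_3^*a_ey_e^\dagger$, the diagonal of $a_e$ is tested by

$${\rm Im\,tr}\,(Y_e^rA),\qquad r=0,1,2. \tag{8}$$

The 35 invariants of eqs. (4) and (6)–(8) vanish if and only if all the neutral parameters are real in the standard basis.

### 3.2 Slepton flavor violation and quaternions

The difficulty lies in the ten remaining phases, because any of the parameters in eq. (3) may vanish. A direct test would use 18 relative phases within the flavor pairs and 64 triple products around the flavor triangle. To do better, we use the fact that each pair carries exactly four parameters. Define

$$X_0=A-A^\dagger,\quad X_1=A+A^\dagger,\quad X_2=K_L,\quad X_3=y_eK_Ey_e^\dagger,$$

and combine them with the Pauli matrices into the anti-Hermitian $6\times6$ matrix

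$$\mathbf X=X_0\otimes 1+i\sum_{k=1}^3X_k\otimes\sigma_k . \tag{9}$$

In the standard basis, denote three of its $2\times2$ blocks by $z_1=\mathbf X_{12}$, $z_2=\mathbf X_{23}$ and $z_3=\mathbf X_{31}$. Their indices are taken mod 3.

Let $\mathbb H$ be the real quaternions, that is, the matrices $c_0+i\,\vec c\cdot\vec\sigma$ with real coefficients. These are the non-negative multiples of SU(2) matrices. The parameters in eq. (3) are all real if and only if all $z_i\in\mathbb H$. A lepton rephasing multiplies the $z_i$ by any three phases whose product is one.

Now introduce

$$Z_i=z_iz_{i+1}z_{i+2},\qquad S_i=Z_i+Z_i^\dagger,\qquad G_i=z_iz_i^\dagger-z_{i-1}^\dagger z_{i-1}, \tag{10}$$

and write $X^\circ$ for the traceless part of a $2\times2$ matrix $X$. The central step is the following statement.

*Let $z_1,z_2,z_3$ be arbitrary complex $2\times 2$ matrices and let $\kappa>0$. If the ten real equations*

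$${\rm Im\,tr}\,Z_1=0,\qquad (S_i+\kappa G_i)^\circ=0\quad(i=1,2,3) \tag{11}$$

*hold, then a lepton rephasing brings all three $z_i$ into $\mathbb H$.*

We first show that the two terms in eq. (11) cannot cancel. Since $z_iZ_{i+1}=Z_iz_i$, one has

$$\sum_i{\rm tr}(G_iZ_i)=\sum_i\left[{\rm tr}(z_iz_i^\dagger Z_i)-{\rm tr}(z_i^\dagger z_iZ_{i+1})\right]=0 . \tag{12}$$

The $G_i$ form the moment map of the triangular quiver [12], and eq. (12) is the familiar orthogonality of a moment map to holomorphic invariants. Moreover, ${\rm tr}\,Z_i$ does not depend on $i$, and $\sum_i{\rm tr}\,G_i=0$. So eq. (12) also holds for the traceless parts. Adding its complex conjugate gives $\sum_i{\rm tr}(G_i^\circ S_i^\circ)=0$. In terms of $\|X\|^2={\rm tr}\,X^\dagger X$,

$$\sum_i\|(S_i+\kappa G_i)^\circ\|^2=\sum_i\|S_i^\circ\|^2+\kappa^2\sum_i\|G_i^\circ\|^2 . \tag{13}$$

Thus eq. (11) forces $S_i^\circ=G_i^\circ=0$. Writing $Z_1=c_0+i\,\vec c\cdot\vec\sigma$ with complex coefficients gives $S_1^\circ=-2\,{\rm Im}\,\vec c\cdot\vec\sigma$ and ${\rm Im\,tr}\,Z_1=2\,{\rm Im}\,c_0$. Hence $Z_1\in\mathbb H$.

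Next, let $s_i\ge s_i'\ge0$ be the singular values of $z_i$. Because $G_i^\circ=0$, the matrices $z_iz_i^\dagger$ and $z_{i-1}^\dagger z_{i-1}$ differ by a multiple of the identity. The gap $\delta=s_i^2-s_i'^2$ is therefore independent of $i$.

Suppose that $\delta>0$, and let $\psi_i$ be the unit eigenvector of $z_iz_i^\dagger$ with the larger eigenvalue. It plays the same role for $z_{i-1}^\dagger z_{i-1}$, so $z_{i-1}\psi_i=s_{i-1}\psi_{i-1}$ up to a phase. Going around the triangle gives $|Z_1\psi_1|=s_1s_2s_3$. But $Z_1$ is a multiple of a unitary matrix, so

$$|Z_1\psi_1|^2=|\det Z_1|=\prod_is_is_i'<\prod_is_i^2 . \tag{14}$$

This is a contradiction, and hence $\delta=0$.

Each $z_i$ is then a multiple of a unitary matrix, so $z_i=e^{i\phi_i}q_i$ with $q_i\in\mathbb H$. If no $q_i$ vanishes, then $Z_1\in\mathbb H$ requires $e^{i(\phi_1+\phi_2+\phi_3)}=\pm1$, and the sign can be absorbed into $q_1$. If some $q_i$ vanishes, its phase can be chosen freely. In both cases the three phases can be taken to have product one, and a rephasing removes them. This proves the statement.

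### 3.3 The invariants in an arbitrary basis

It remains to express eq. (11) through polynomials in the Lagrangian parameters. Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $Y_e\otimes1$, and let $\tau={\rm tr}\,Y_e$. Define

$$\mathcal D=(\mathsf L-\mathsf R)(\mathsf L+2\mathsf R-\tau)(\tau-2\mathsf L-\mathsf R),\qquad \Omega=\mathcal D\mathbf X,\qquad \Xi=\mathcal D^2\mathbf X . \tag{15}$$

The ten remaining invariants are

$$\boxed{\;I_0={\rm Im\,tr}(\Omega^2\,\Xi),\qquad I_{rk}={\rm tr}\left[(Y_e^r\otimes\sigma_k)\left(\Omega^3+|M_3|^2\,\Xi\,\Omega\right)\right]\;} \tag{16}$$

with $r=0,1,2$ and $k=1,2,3$. They are basis invariant, since $\mathbf X$ and $Y_e\otimes 1$ transform by conjugation with $V_L\otimes1$.

To evaluate them, let $\ell_i$ be the eigenvalues of $Y_e$ and put $\Delta=(\ell_1-\ell_2)(\ell_2-\ell_3)(\ell_3-\ell_1)\neq0$. In the standard basis, $\mathcal D$ annihilates the diagonal blocks. It multiplies the blocks $(12),(23),(31)$ by $\Delta$, and the opposite blocks by $-\Delta$.

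Let $F$ be the matrix whose only non-zero blocks are $F_{i,i+1}=z_i$. The off-diagonal part of $\mathbf X$ is $F-F^\dagger$, so

$$\Omega=\Delta(F+F^\dagger),\qquad \Xi=\Delta^2(F-F^\dagger).$$

A product of factors $F$ and $F^\dagger$ has diagonal blocks only if its net shift of the flavor index vanishes mod 3. The diagonal blocks of $\Omega^3$ and $\Xi\Omega$ are therefore $\Delta^3S_i$ and $\Delta^3G_i$, and

$$I_0=6\Delta^4\,{\rm Im\,tr}\,Z_1,\qquad I_{rk}=\Delta^3\sum_i\ell_i^r\,{\rm tr}\left[\sigma_k\left(S_i+|M_3|^2G_i\right)\right]. \tag{17}$$

These expressions are real. They are CP-odd because CP acts as $z_i\to\sigma_2z_i^*\sigma_2$, while $\sigma_2\sigma_k\sigma_2=-\sigma_k^*$. The matrix $\ell_i^r$ is invertible, so their vanishing is equivalent to eq. (11) with $\kappa=|M_3|^2$.

If all 45 invariants vanish, Sections 3.1 and 3.2 provide a basis in which every coupling is real and $e^{i\theta_3}=\pm1$. Conversely, every CP-odd invariant vanishes when $p^*=gp$. We have obtained the main result.

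*Under conditions 1–3, the MSSM conserves CP if and only if the 45 polynomial invariants of eqs. (4), (6), (7), (8) and (16) vanish.*

The CKM phase is known to be non-zero, so it is useful that the test separates. Sixteen of the invariants involve no quark couplings: the first three of eq. (4), together with eqs. (8) and (16). They decide whether the gaugino, Higgs and lepton sectors contain any irremovable phase.

### 3.4 Sensitivity to small phases

As an example, take $a_e=0$ and let $K_L$ and $K_E$ mix only the first and third generations. Then only $z_3$ is non-zero, and eq. (17) gives

$$I_{01}=-8\Delta^3|M_3|^2\sqrt{\ell_1\ell_3}\;{\rm Im}\left[(K_L)_{31}(K_E)_{13}\right]. \tag{18}$$

This combination controls the $m_\tau$-enhanced contribution to the electron electric dipole moment [13].

More generally, consider a CP-conserving point at which at least two of the $z_i$ are non-zero. There the test is sensitive at first order to every phase. This is evident for the neutral phases. For the others, take $z_i\in\mathbb H$ and a variation $\delta z_i\in i\mathbb H$ that leaves eq. (11) satisfied at first order. The second-order part of eq. (13) gives $\delta G_i^\circ=\delta S_i^\circ=0$. Hence $\delta Z_1\in\mathbb H\cap i\mathbb H=\{0\}$.

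For $z_i\neq0$, write $\delta z_i=(i\phi_i+\beta_i)z_i$ with $\beta_i$ traceless and Hermitian, and put $n_i=\det z_i>0$. If all three blocks are non-zero, then $\delta G_i^\circ=0$ reads $n_i\beta_i=n_{i-1}z_{i-1}^{-1}\beta_{i-1}z_{i-1}$. It follows that

$$0=\delta Z_1\,Z_1^{-1}=i\sum_i\phi_i+n_1\beta_1\sum_in_i^{-1}. \tag{19}$$

So all $\beta_i=0$ and $\sum_i\phi_i=0$. If instead $z_3=0$, then $\delta G_i^\circ=0$ gives $\beta_1=\beta_2=0$, and $\delta Z_1=z_1z_2\,\delta z_3=0$ gives $\delta z_3=0$.

In both cases the variation is a rephasing, so the 45 gradients are independent. Near such a point, every smooth CP-odd observable is a linear combination of the 45 invariants with smooth coefficients.

## 4. THE MINIMUM NUMBER OF INVARIANTS

### 4.1 A general lower bound

Consider a family of models in a standard basis, with $n_0$ neutral phases and $n_c$ unrestricted complex parameters. The remaining basis changes form a group ${\rm U}(1)^h$, under which each complex parameter has an integer charge vector $q$.

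Suppose that for each $j=1,\dots,h$ there is a block of $m_j\geq 1$ parameters that have a common odd charge under the $j$-th factor and no other charge. The number of phases is then $n=n_0+n_c-h$. Form the product over all $n_c$ parameters

$$\bar w=\prod_q\,(1+q_1t_1+\dots+q_ht_h)^{-1}, \tag{20}$$

where the coefficients are taken mod 2 and the variables satisfy $t_j^{m_j}=0$.

*If $\bar w$ contains a non-zero term of degree $d$, then every CP test has at least $n+d$ members.*

The proof applies the Borsuk–Ulam argument for vector bundles [14] to a suitable set of models. Set the $j$-th block equal to $x_j+i\eta_j$, where $x_j$ is a real unit vector and $\eta_j$ is a real vector orthogonal to it. Take all other charged parameters to be purely imaginary. Give the neutral parameters fixed real parts and small imaginary parts. Let $\eta\in\mathbb R^n$ denote all these imaginary parts together. CP acts as $\eta\to-\eta$.

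These models violate CP whenever $\eta\ne0$. Indeed, $p^*=gp$ implies $x_j-i\eta_j=\chi_j(x_j+i\eta_j)$, where $\chi_j$ is the phase that $g$ gives to block $j$. The scalar product with $x_j$ yields $\chi_j=1$, and hence $\eta_j=0$. Since the block charges are odd, $g$ has odd order. It cannot multiply any parameter by $-1$, so the other components of $\eta$ vanish as well.

Now identify models related by the sign changes $\mathbb Z_2^h\subset{\rm U}(1)^h$. The vectors $\eta$ then form a rank $n$ vector bundle $\nu$ over $\prod_j\mathbb{RP}^{m_j-1}$. The mod 2 cohomology of this base is generated by classes $t_j$ with $t_j^{m_j}=0$.

Add to $\nu$ the $h$ trivial lines spanned by the $x_j$. The result is a trivial bundle plus one line bundle for each charged parameter, with first Stiefel–Whitney class $\sum_jq_jt_j$. Thus eq. (20) is the inverse of the total Stiefel–Whitney class $w(\nu)$.

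Let $\xi$ be the first Stiefel–Whitney class of the tautological line bundle on the projective bundle $P(\nu)$. The cohomology of $P(\nu)$ is a free module over that of the base, with basis $1,\xi,\dots,\xi^{n-1}$ and relation $\sum_iw_i(\nu)\,\xi^{n-i}=0$ [15]. By this relation, the coefficient of $\xi^{n-1}$ in $\xi^{n-1+d}$ is the degree $d$ part of $\bar w$. Hence $\xi^{n-1+d}\neq0$.

On the other hand, restrict a test with $N$ members to a small sphere $|\eta|=\epsilon$. It gives $N$ odd functions with no common zero. These form a nowhere vanishing section of $N$ copies of the tautological line bundle, which forces $\xi^N=0$. Therefore $N\ge n+d$.

In the MSSM, $n_0=35$, $n_c=12$ and $h=2$, with $z_1$ and $z_2$ as the blocks. Taking $d=0$ gives $n_{\min}\ge45$. Combined with Section 3, this proves that $n_{\min}=45$.

### 4.2 R-parity-violating models

In $({\rm MSSM})_{\rm B}$, the superpotential acquires the terms $\lambda\hat L\hat L\hat E$, $\lambda'\hat L\hat Q\hat D$ and $\mu_i\hat L_i\hat H_u$. The soft terms acquire their counterparts $a$, $a'$ and $b_i$, and a squared-mass that mixes $H_d$ with the sleptons.

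We define $H_d$ among the four doublets of equal hypercharge by requiring $b_i=0$, and impose conditions 1–3 in this basis. The domain then includes the R-parity-conserving limit. The standard basis is as before, but all three lepton numbers $L_i$ now act on the couplings. The charged parameters are listed in Table 2. They give $n_c=90$ and $n=35+90-3=122$.

**Table 2.** The charged complex parameters of $({\rm MSSM})_{\rm B}$, up to conjugation. Each row occurs three times.

| charge | parameters | number |
|---|---|---|
| $L_i$ | $\mu_i$, $m^2_{H_dL_i}$, $\lambda'_{ijk}$, $a'_{ijk}$, and $\lambda_{ijj}$, $a_{ijj}$ with $j\ne i$ | 24 |
| $L_i-L_j$ | eq. (3) | 4 |
| $L_i+L_j-L_k$ | $\lambda_{ijk}$, $a_{ijk}$ with $i,j,k$ distinct | 2 |

The model $({\rm MSSM})_{\rm RPV}$ has 18 further complex parameters, the $\hat U\hat D\hat D$ couplings and their soft partners. We use baryon number to set $\theta_2=0$. The rephasings that preserve this choice can be written as $\alpha_i=3\gamma_i$, accompanied by a baryon number rotation through $-(\gamma_1+\gamma_2+\gamma_3)$. With respect to the $\gamma_i$, the charges in Table 2 are tripled, and the new parameters have charge $\pm(1,1,1)$. Thus $n_c=108$ and $n=140$.

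In both models we take the first row of Table 2 as the three blocks, so that $t_i^{24}=0$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials, and define (mod 2)

$$R(t)=\prod_{i<j}(1+t_i+t_j)=1+e_1^2+e_2+e_1e_2+e_3 .$$

Then

$$\bar w=R(t)^{-4}\,(1+e_1(t))^{-P}\prod_i(1+t_i)^{-24}, \tag{21}$$

where $P=6$ for $({\rm MSSM})_{\rm B}$ and $P=24$ for $({\rm MSSM})_{\rm RPV}$.

Put $v_i=t_i^4$ and $u_i=t_i^8$, so that $u_i^3=0$. Every linear form $x$ in the $t_i$ satisfies $(1+x)^{32}=1$. For $P=24$, this gives

$$\bar w=R(v)\,R(u)^3\,(1+e_1(u))\prod_i(1+u_i).$$

As polynomials in $u$, one has $(1+e_1)\prod_i(1+u_i)=R+e_1e_3$ and $R^4=1$. Furthermore, $e_1^3e_3=0$ and $e_1e_2e_3=e_3^2$, and all terms of degree above six vanish. Since $R^3=1+e_1^2+e_2$ through degree two,

$$\bar w=R(v)\left[1+e_1e_3R^3\right](u)=R(v)\left[1+e_1(u)e_3(u)+(u_1u_2u_3)^2\right]. \tag{22}$$

The only monomial of $R(v)$ that is odd in $v_1$ and $v_2$ and even in $v_3$ is $v_1v_2$. Therefore $\bar w$ contains $t_1^{20}t_2^{20}t_3^{16}$, which has degree 56.

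For $P=6$, eq. (22) is multiplied by

$$(1+e_1(t))^{18}=(1+t_1^2+t_2^2+t_3^2)\,(1+e_1(u)^2).$$

The second factor does not change the coefficient of $(u_1u_2u_3)^2$ in the square bracket. Hence $\bar w$ contains $t_1^{22}t_2^{20}t_3^{16}$, which has degree 58. We conclude that

$$n_{\min}\ge122+58=180\quad\text{for }({\rm MSSM})_{\rm B},\qquad n_{\min}\ge140+56=196\quad\text{for }({\rm MSSM})_{\rm RPV}. \tag{23}$$

The upper bounds in Table 1 follow from a dimension count. The polynomial invariants of ${\rm U}(1)^h$ are finitely generated and separate its orbits. So the CP-odd parts of a set of homogeneous generators form a test for the charged parameters.

Multiply each of them by a power of the norm of the charged parameters, so that all have degree one. Their joint image is a semialgebraic cone of dimension at most $2n_c-h$. A generic linear subspace of codimension $2n_c-h$ meets this cone only at the origin. Thus $2n_c-h$ generic linear combinations still form a test. Adding the 35 neutral invariants gives 212 and 248 for the two models.

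### 4.3 More generations and non-standard soft terms

Consider the R-parity-conserving model with $n_g\ge3$ generations, subject to conditions 1–3. Divide the lepton flavors into two groups, of sizes $k$ and $n_g-k$. Within each group, fix the entries of $K_L$ that link consecutive flavors at a non-zero real value.

A test for the full model is also a test for this family, and the family has the same number of phases. A single U(1) remains, under which $m=4k(n_g-k)$ parameters have unit charge. Eq. (20) becomes

$$\bar w=(1+t)^{-m},\qquad t^m=0 . \tag{24}$$

This equals 1 only if $m$ is a power of two.

For three generations $m=8$, and there is no obstruction. For $n_g\geq4$, the choices $k=1$ and $k=2$ give $m=4(n_g-1)$ and $m=8(n_g-2)$, which cannot both be powers of two. Every CP test then has more members than the model has phases.

The same happens with three generations if the non-holomorphic trilinear couplings of ref. [16] are admitted. Each pair of lepton flavors then carries six parameters, so $m=12$ and $\bar w=(1+t)^4$. At least four extra invariants are required.

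## 5. CONCLUSIONS

The count of 45 phases in the MSSM has been strengthened to a global statement. Exactly 45 CP-odd invariants are necessary and sufficient to establish CP conservation, and they can be chosen as explicit polynomials in the Lagrangian parameters. The criterion holds for all sfermion mass matrices and trilinear couplings, including universal, aligned and texture-zero forms.

This property relies on the structure of the minimal model. The four parameters of each lepton flavor pair form a complex quaternion, and the three pairs form a triangle, for which eq. (13) merges two sets of conditions into one. With more generations, non-holomorphic trilinear couplings or R-parity violation, no choice of continuous invariants matches the number of phases. The exact minimum in the two R-parity-violating models has not been determined here; it lies within the ranges of Table 1.
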